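\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}

\title{Explicit sub-Voronoi bounds for the circle and divisor problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gauss circle problem, Dirichlet divisor problem, exponential sums, explicit estimates, Bombieri--Iwaniec method.}
\subjclass[2020]{Primary 11L07, 11P21, 11N37}

\begin{document}

\begin{abstract}
We prove explicit bounds with exponent below $1/3$ for the error terms $P(x)$ and $\Delta(x)$ in the circle and divisor problems. Namely, $|P(x)| \le 794\,x^{7/22}$ for $x \ge 1$, wherever the circle is centred, and $|\Delta(x)| \le 30.7\,x^{7/22}\log x$ for $x \ge 2$. These improve the previous explicit bounds for $x \ge \exp(300)$ and $x \ge \exp(244)$ respectively.
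\end{abstract}

\maketitle

\section{Introduction}
Two of the oldest questions in analytic number theory concern the size of
\[
P(x) := \#\{(m, n) \in \Z^2 : (m - c_1)^2 + (n - c_2)^2 \le x\} - \pi x,
\]
where $c_1, c_2$ are real numbers (classically both zero), and of
\[
\Delta(x) := \sum_{n \le x}d(n) - x\log x - (2\gamma - 1)x.
\]
Both are conjectured to be $\ll_\epsilon x^{1/4 + \epsilon}$. Voronoi and Sierpi\'nski obtained the exponent $1/3$, and van der Corput went below it in the 1920s; see \cite{IKKN} for the history. Iwaniec and Mozzochi \cite{IM} reached $7/22$ by adapting the method of Bombieri and Iwaniec \cite{BI}. Later exponents include Huxley's $131/416$ \cite{Hux03} and Li and Yang's $0.31448\ldots$ \cite{LY}. Most recently, Cen, Gao, Zhang and Zhang \cite{CGZZ} obtained $209/670$ for the circle centred at the origin.

Our subject is bounds in which every constant is given numerically. These are needed in explicit work on divisor sums and on the mean square of the zeta-function; see for instance \cite{SS, BD, PT}. As far as we know, no bound of this kind has passed the exponent $1/3$. For $c_1 = c_2 = 0$, Kr\"atzel and Nowak \cite{KN} (see also \cite[\S 3.1]{IKKN}) proved
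\begin{equation}\label{kn}
|P(x)| \le 8.5\,x^{1/3} + 1.5\,x^{1/4} + 3,\qquad x \ge 784,
\end{equation}
while Berkane, Bordell\`es and Ramar\'e \cite[Thm.\ 1.2]{BBR} proved
\begin{equation}\label{bbr}
|\Delta(x)| \le 0.764\,x^{1/3}\log x,\qquad x \ge 9995.
\end{equation}

We save a power of $x$ in both \eqref{kn} and \eqref{bbr}.
\begin{theorem}\label{main_thm}
For all real $c_1, c_2$, we have
\[
|P(x)| \le 794\,x^{7/22},\qquad x \ge 1.
\]
Furthermore,
\[
|\Delta(x)| \le 30.7\,x^{7/22}\log x,\qquad x \ge 2.
\]
\end{theorem}
Here $7/22 = 1/3 - 1/66$. Theorem \ref{main_thm} is sharper than \eqref{kn} for $x \ge \exp(300)$, and sharper than \eqref{bbr} for $x \ge \exp(244)$. The older bounds remain preferable for smaller $x$. The exponent is that of \cite{IM}, so we make no progress on the asymptotic problems. What is new is the explicit form of the estimates, together with a proof short enough for the constants to be followed by hand.

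\subsection{Approach and sawtooth sums}
Let $\psi(y) := y - \lfloor y\rfloor - 1/2$ and $e(y) := \exp(2\pi i y)$. Both error terms can be written in terms of sums of $\psi(f(n))$, where the graph of $f$ is an arc of a circle or hyperbola. We cut these curves at points of integer slope. This leads to real functions $f \in C^3[a, b]$ such that, for some $R > 0$ and some integer $Z \ge 1$,
\begin{equation}\label{f_hyp}
f'(a) \in \Z,\qquad |f'(b) - f'(a)| = Z,\qquad \frac{1}{R} \le |f''| \le \frac{6}{R},\qquad |f'''| \le \frac{3}{Z}|f''|^2.
\end{equation}
Throughout, we write
\[
\rho := RZ^{3/2},\qquad Z_1 := 10^{-10}\rho^{3/11}.
\]
One may think of $\rho$ as the radius of curvature after an area-preserving rescaling of the axes. Theorem \ref{main_thm} is deduced from the following general estimate, which has no logarithmic factor.
\begin{theorem}\label{general_thm}
Let $f$ satisfy \eqref{f_hyp} with $\rho \ge 1$. If $Z > 1$, suppose also that $Z \le Z_1$ and $|f'''| \ge |f''|^2/Z$ on $[a, b]$. Then
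\[
\bigg|\sum_{a < n \le b}\psi(f(n))\bigg| \le 99\,\rho^{7/11}.
\]
\end{theorem}
The exponent $7/11$ for general curves, with a logarithmic factor and an unspecified constant, is due to Huxley \cite{Hux90}. Several ideas in our proof come from \cite{BI, IM, Hux90}: the Farey dissection of the slopes, the double large sieve, the use of integer matrices in the second spacing problem, and the treatment of the steep part of the hyperbola by the exponent pair $(2/7, 4/7)$.

\subsection{Explicit exponential sum estimates}
We quote three results. The first converts $\psi$ into exponentials. For $0 < y < 1$, let
\[
V_1(y) := (1 - y)\cot \pi y + \frac{1}{\pi} = \frac{2}{\pi}\sum_{k \ge 1}\zeta(2k)(1 - y)^{2k},\qquad V_2(y) := 1 - y,
\]
and let $V_1(y) = V_2(y) = 0$ for $y \ge 1$.
\begin{lemma}[\cite{Vaa} Thm.\ 18]\label{vaaler}
For every integer $M \ge 1$ and every real $y$,
\[
\bigg|\psi(y) + \frac{1}{M}\sum_{1 \le h < M}V_1\Big(\frac{h}{M}\Big)\sin 2\pi hy\bigg| \le \frac{1}{2M} + \frac{1}{M}\sum_{1 \le h < M}V_2\Big(\frac{h}{M}\Big)\cos 2\pi hy.
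\]
\end{lemma}
Both $V_i$ are non-negative, decreasing and convex. The values of $\pi yV_1(y)$ at $y$ and $1 - y$ add up to $1$, so
\begin{equation}\label{V_facts}
0 \le \pi yV_1(y) \le 1,\qquad \int_0^1\pi yV_1(y)\,dy = \frac{1}{2},\qquad V_1(y) + V_2(y) \le \frac{0.57}{y}.
\end{equation}

The second is Patel and Yang's explicit form of van der Corput's $B$ process.
\begin{lemma}[\cite{PY} Lem.\ 2.3]\label{b_process}
Let $f$ be three times differentiable on $[a, b]$, with $0 < \lambda \le -f'' \le \eta\lambda$ and $|f'''| \le \Lambda$. Define $x_\nu$ by $f'(x_\nu) = \nu$. Then
\begin{multline*}
\bigg|\sum_{a < n \le b}e(f(n)) - \sum_{f'(b) < \nu \le f'(a)}\frac{e(f(x_\nu) - \nu x_\nu - 1/8)}{|f''(x_\nu)|^{1/2}}\bigg| \\
\le \frac{4.686}{\sqrt{\lambda}} + 2\Big(\frac{3}{\pi}\Big)^{2/3}\eta(b - a)\Lambda^{1/3} + \frac{5}{\pi}\log(f'(a) - f'(b) + 2) + 6.
\end{multline*}
\end{lemma}

The third is a case of Yang's explicit derivative test.
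\begin{lemma}\label{fourth_deriv}
Let $a$ and $N \ge 1$ be integers. If $f^{(4)}$ is continuous and monotonic, and $0 < \lambda \le |f^{(4)}| \le 47\lambda$ on $(a, a + N]$, then
\[
\bigg|\sum_{a < n \le a + N}e(f(n))\bigg| \le 4N\lambda^{1/14} + 2N^{3/4}\lambda^{-1/14}.
\]
\end{lemma}
\begin{proof}
Take $k = 4$, $h = 47$ and $\eta_3 = 1$ in \cite[Lem.\ 2.5]{Yang}. The constants there satisfy $A_4 < 1.52$ and $B_4 < 2$, and $1.52\cdot 47^{1/4} < 4$.
\end{proof}

\subsection{Sources of improvement}
In its usual form, the method of \cite{IM} applies Poisson summation on each Farey arc and then uses a four-dimensional large sieve. We make three changes, which keep the constants moderate.

First, we apply the $B$ process only once, at the outset. The resulting two-dimensional sum is cut into thin sectors, and in each sector we apply Weyl differencing (the $A$ process) along a lattice direction that is almost radial. A one-dimensional large sieve then suffices, and the first spacing problem reduces to measuring the set on which a linear function is small.

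Secondly, we use a smooth partition into sectors, together with a form of the $A$ process that absorbs smooth weights (Lemma \ref{a_process}). No sum has to be completed, so no logarithm is lost.

Thirdly, the order of the Farey dissection varies with the frequency, and denominators are grouped in geometric ranges. All sums over scales then converge.

\section{An explicit bound for a double exponential sum}
The aim of this section is Lemma \ref{double_sum}, which bounds the sum produced by the $B$ process. We start with two general inequalities. The first is a variant of the Weyl--van der Corput inequality.

\begin{lemma}[Weighted $A$ process]\label{a_process}
Let $H > 0$ and $w_j := \tanh(1/(2H))\exp(-|j|/H)$ for $j \in \Z$. For finitely supported sequences $(\omega_u)$ and $(z_u)$,
\[
\Big|\sum_u\omega_uz_u\Big|^2 \le \Big(\sum_u|\omega_u|^2 + H^2\sum_u|\omega_{u + 1} - \omega_u|^2\Big)\sum_{j}w_j\sum_uz_{u + j}\overline{z_u}.
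\]
Furthermore $\sum_j w_j = 1$, and
\begin{equation}\label{w_facts}
w_j \le \frac{1}{2H},\quad \sum_j|j|w_j \le H,\quad \sum_jj^2w_j \le 2H^2,\quad \sum_{j \ne 0}\frac{w_j}{|j|} \le \frac{\log(1 + H)}{H}.
\end{equation}
\end{lemma}
\begin{proof}
Let $r = \exp(-1/H)$, so that $r/(1 - r)^2 \le H^2$. Summing geometric series gives
\[
\Big(\sum_jw_je(j\xi)\Big)^{-1} = \frac{|1 - re(\xi)|^2}{(1 - r)^2} = 1 + \frac{r}{(1 - r)^2}|1 - e(\xi)|^2.
\]
The inequality follows from Parseval's identity and the Cauchy--Schwarz inequality with this weight. The first two sums in \eqref{w_facts} equal $1/\sinh(1/H)$ and $2r/(1 - r)^2$. The third is at most $-H^{-1}\log(1 - r)$, and $1 - r \ge 1/(1 + H)$.
\end{proof}

The second is the double large sieve of \cite{BI} in one dimension. We include the standard proof in order to fix the constant.

\begin{lemma}\label{large_sieve}
Let $(x_i)$ and $(y_k)$ be finite sequences lying in intervals of lengths $X$ and $Y$, and let $|a_k| \le 1$. Let $n_x$ count the pairs $(i, i')$ with $|x_i - x_{i'}| \le 1/Y$, and let $n_y$ count the pairs $(k, k')$ with $|y_k - y_{k'}| \le 1/X$. Then
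\[
\sum_i\Big|\sum_ka_ke(x_iy_k)\Big| \le \frac{\pi^2}{4}\big((1 + XY)n_xn_y\big)^{1/2}.
\]
\end{lemma}
\begin{proof}
We may assume that both intervals are centred at $0$. Let $s(t) = \sin(\pi t)/(\pi t)$, so that $s(t) \ge 2/\pi$ for $|t| \le 1/2$, and let $G(x) = \sum_ka_ke(xy_k)/s(y_k/Y)$. The inner sum equals $Y\int_{|x - x_i| \le 1/(2Y)}G(x)\,dx$. Put $X' = X + 1/Y$. By Cauchy--Schwarz, the square of the left side is at most
\[
Yn_x\int_{|x| \le X'/2}|G(x)|^2\,dx \le \frac{\pi^2}{4}Yn_x\int_{-\infty}^{\infty}s(x/X')^2|G(x)|^2\,dx \le \frac{\pi^4}{16}X'Yn_xn_y,
\]
because the Fourier transform of $s(x/X')^2$ is $X'\max\{0, 1 - X'|y|\}$.
\end{proof}

\subsection{Choice of parameters}
Let $I$ be an interval of length $Z$ with integer endpoints, open on the left and closed on the right. Let $g$ be a real $C^3$ function on its closure, and put $\mu := g''$. For the rest of this section we assume that
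\begin{equation}\label{g_hyp}
\frac{R}{6} \le \mu \le R,\quad |\mu'| \le \frac{3\mu}{Z},\qquad\text{and if $Z > 1$, then $Z \le Z_1$ and $|\mu'| \ge \frac{\mu}{Z}$.}
\end{equation}
Let $W(\xi) := \xi(1 - \xi)$ on $[0, 1]$ and $W(\xi) := 0$ elsewhere. Define
\begin{equation}\label{T_defn}
T(h) := \sum_{\substack{\nu \in \Z\\ \nu/h \in I}}\Big(\frac{\mu(\nu/h)}{R}\Big)^{1/2}e\big(hg(\nu/h)\big),\qquad S(M) := \sum_{h \ge 1}W\Big(\frac{h}{M}\Big)T(h).
\end{equation}
We consider $M = yM_1$, where $0 < y \le 1$ and $M_1 := \rho^{4/11}/(20\sqrt{Z})$. Set
\[
L := \Big(\frac{y}{10}\Big)^{4/5}\rho^{1/11},\quad Q := \frac{M}{L},\quad N := ZQ^2,\quad K := \frac{R}{Q^3},\quad H := \frac{L}{100},\quad D := \lceil 15K\rceil.
\]
Then $\sqrt{N} = \frac12(y/10)^{1/5}\rho^{3/11}$ and $K = 8(y/10)^{-3/5}\rho^{2/11}$, so
\begin{equation}\label{param_relations}
KL = 16\sqrt{N},\qquad K \ge 1200L^2.
\end{equation}
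If $L \ge 100$, then $\rho^{1/11} \ge 600$. Hence $Z \le 10^{-8}\rho^{3/11}$, whether or not $Z = 1$, and
\begin{equation}\label{Q_large}
Q \ge 10^4L^{3/2}.
\end{equation}

Until Lemma \ref{double_sum} we assume that $L \ge 3000$. Let $\theta$ run over those numbers $1.1(3/4)^i$, $i = 0, 1, \ldots$, which exceed $1/L$. Let $\cF_\theta$ be the set of reduced fractions $v = p/q \in I$ with $\frac34\theta Q < q \le \theta Q$. There are $Z\varphi(q)$ of these for each $q$. By M\"obius inversion, $|\sum_{q \le t}\varphi(q)/q - 6t/\pi^2| \le 3 + \log t$ for $t \ge 1$. Since $\theta Q \ge 10^5$, it follows that
\begin{equation}\label{farey_count}
\sum_{v \in \cF_\theta}\frac{1}{q} \le 0.153\,\theta ZQ,\qquad \#\cF_\theta \le 0.153\,\theta^2N.
\end{equation}
For a reduced fraction $v = p/q$ in the closure of $I$, choose integers $p_1, q_1$ with $qp_1 - pq_1 = 1$ and $0 \le q_1 < q$, and put
\[
\alpha_v := \frac{q_1}{q},\qquad B_v := \frac{\mu(v)}{2q^3}.
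\]
For $v \in \cF_\theta$ we have
\begin{equation}\label{B_range}
\frac{K}{12\theta^3} \le B_v \le \frac{32K}{27\theta^3}.
\end{equation}

\subsection{The spacing problems}
Fix $\theta$, and divide $[0, 1)$ into $D$ equal half-open intervals. For $\alpha \in [0, 1)$, let $\cP(\alpha)$ be the set of $(\ell, u) \in \Z^2$ with $1 \le |\ell| \le L$ such that
\[
|\ell|/\theta \le u + \alpha'\ell \le 4L/(3\theta)
\]
for some $\alpha'$ in the same interval as $\alpha$. Thus $\cP(\alpha)$ is constant on each interval. Writing $t = u + \alpha\ell$, we have for $(\ell, u) \in \cP(\alpha)$
\begin{equation}\label{t_range}
\frac{|\ell|}{1.001\theta} \le t \le U := \frac{1.34L}{\theta}.
\end{equation}
Also,
\begin{equation}\label{P_count}
\#\cP(\alpha) \le 2\sum_{1 \le \ell \le L}\Big(\frac{4L/3 - \ell}{\theta} + 2\Big) \le \frac{1.67L^2}{\theta}.
\end{equation}
For an integer $j \ge 1$, let $\cP_j(\alpha)$ consist of those $(\ell, u) \in \cP(\alpha)$ with $(\ell, u + j) \in \cP(\alpha)$. To each of them we attach the frequency
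\[
\lambda = \lambda_{\ell, u}(\alpha) := \frac{j\ell^2}{t(t + j)}.
\]
Let $n_j(\alpha)$ be the number of ordered pairs of points of $\cP_j(\alpha)$ whose frequencies satisfy $|\lambda - \lambda'| \le \theta^3/K$, and let $\cN_1(j) := \int_0^1n_j(\alpha)\,d\alpha$.

\begin{lemma}[First spacing problem]\label{first_spacing}
We have $\sum_{j \ne 0}w_j\cN_1(|j|) \le 3.7L^2\theta^{-4/3}$.
\end{lemma}
\begin{proof}
Let $E := U^4\theta^3/K$. By \eqref{param_relations}, $E \le 0.0027L^2/\theta$ and $\theta^3/K \le 0.002U^{-2}$. Consider a pair $(\ell, u)$, $(\ell', u')$ counted by $n_j(\alpha)$, and let $m = \max\{|\ell|, |\ell'|\}$. One of $\lambda, \lambda'$ is at least $jm^2/U^2$, so both are at least $0.998jm^2/U^2$. Hence $\Phi := j/\lambda - j/\lambda'$ satisfies
\begin{equation}\label{Phi_bound}
|\Phi| \le \frac{1.005E}{jm^4}.
\end{equation}
With $\xi = (t + j/2)/\ell$ and $\xi' = (t' + j/2)/\ell'$, we have
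\[
\Phi = \xi^2 - \xi'^2 - \frac{j^2}{4}\Big(\frac{1}{\ell^2} - \frac{1}{\ell'^2}\Big),\qquad \xi - \xi' = \frac{n}{2\ell\ell'},
\]
where $n := (2u + j)\ell' - (2u' + j)\ell$ satisfies $|n| \le 4UL$. In particular, $\Phi$ is a linear function of $\alpha$ with slope $n/(\ell\ell')$.

Fix $\ell, \ell'$ and let $G = \gcd(\ell, \ell')$. The substitution $(u, u', \alpha) \mapsto (u + \ell, u' + \ell', \alpha - 1)$ preserves $t$, $t'$ and $n$. We keep only the conditions \eqref{Phi_bound} and $0 < t, t' \le U - j$, which are invariant under this substitution. We may therefore let $\alpha$ range over the real line, provided that $(u, u')$ is counted modulo $(\ell, \ell')$. Each value of $n$ arises from at most $G$ such classes, and $n \equiv j(\ell' - \ell) \pmod{2G}$.

\subsubsection*{Case 1: $n \ne 0$}
For each class, \eqref{Phi_bound} confines $\alpha$ to a set of measure at most $2.01E|\ell\ell'|/(jm^4|n|)$. Since $n/G$ is an integer of fixed parity and $\theta > 1/L$,
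\[
\sum_n\frac{G}{|n|} \le 2 + \log(4UL) \le 3.7 + 3\log L.
\]
Moreover, $\sum_{\ell, \ell'}|\ell\ell'|m^{-4} = 4\sum_{m \le L}1/m \le 4(1 + \log L)$. By \eqref{w_facts}, the total contribution of this case is at most
\[
8.04E(1 + \log L)(3.7 + 3\log L)\frac{\log(1 + H)}{H} \le \frac{0.63L^2}{\theta}.
\]
Here the coefficient of $E$ is decreasing for $L \ge 3000$, and we evaluated it at $L = 3000$.

\subsubsection*{Case 2: $n = 0$}
If $\ell = \ell'$ then $u = u'$, and these pairs contribute at most $1.67L^2/\theta$ by \eqref{P_count}. Otherwise $\ell$ and $\ell'$ have the same sign, and their absolute values are $m$ and $m - k$ for some $1 \le k < m$. Four pairs $(\ell, \ell')$ correspond to each $(m, k)$. Now $|\Phi| \ge j^2k/(2m^3)$, so \eqref{Phi_bound} forces $j^3 \le 2.01E/(km)$. For each of the at most $\gcd(k, m)$ classes, $\alpha$ lies in an interval of length $U/m$. Using $w_j + w_{-j} \le 1/H$, these pairs contribute at most
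\[
\frac{4U}{H}(2.01E)^{1/3}\sum_{m \le L}m^{-4/3}\sum_{k < m}\frac{\gcd(k, m)}{k^{1/3}}.
\]
The inner sum is at most $\frac32d(m)m^{2/3}$, and $\sum_{m \le L}d(m)m^{-2/3} \le 3L^{1/3}(1 + \log L)$. The last display is thus at most
\[
425L(1 + \log L)\theta^{-4/3} \le 1.28L^2\theta^{-4/3}.
\]
The lemma follows, since $(0.63 + 1.67)\theta^{1/3} + 1.28 < 3.7$ for $\theta \le 1.1$.
\end{proof}

Next, let $\cN_2(j)$ be the number of pairs $(v, v') \in \cF_\theta^2$ with
\[
|\alpha_v - \alpha_{v'}| \le \frac{1}{jD},\qquad |B_v - B_{v'}| \le \frac{1}{j\theta^2}.
\]
We count these by the matrix method of \cite{IM, Hux90}.

\begin{lemma}[Second spacing problem]\label{second_spacing}
For $j \ge 1$, we have
\[
\cN_2(j) \le 1.99\,\theta^2N\Big(1 + \frac{24\theta Z_1}{jK}\Big) + \frac{(0.2 + 48\theta)\theta^4N^2}{j^2DK}.
\]
\end{lemma}
\begin{proof}
By \eqref{B_range}, a counted pair satisfies $|\log(B_{v'}/B_v)| \le \delta := 12\theta/(jK)$. Associate to it the matrix
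\[
\begin{pmatrix}m & c\\ k & n\end{pmatrix} := \begin{pmatrix}q' & q_1'\\ p' & p_1'\end{pmatrix}\begin{pmatrix}q & q_1\\ p & p_1\end{pmatrix}^{-1} \in \mathrm{SL}_2(\Z).
\]
Then $c = qq'(\alpha_{v'} - \alpha_v)$, so $|c| \le C := (\theta Q)^2/(jD)$. Furthermore,
\begin{equation}\label{matrix_relations}
r := \frac{q'}{q} = m + cv \in \Big(\frac34, \frac43\Big),\qquad v' = \frac{k + nv}{m + cv},\qquad n = cv' + \frac{1}{r}.
\end{equation}

\subsubsection*{Case 1: $|c| \le 6$}
Given $v$ and $c$, there is at most one choice for $m$. This determines $q'$, and it determines $v'$ modulo $1$. If $Z = 1$, then $v'$ is unique. If $Z > 1$, then $\log\mu(v')$ lies in a given interval of length $2\delta$, so by \eqref{g_hyp} there are at most $1 + 2\delta Z$ choices for $v'$. This case therefore gives at most $13(1 + 2\delta Z_1)\#\cF_\theta$ pairs, which by \eqref{farey_count} accounts for the first term.

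\subsubsection*{Case 2: $|c| \ge 7$}
Since $I$ has integer endpoints, \eqref{matrix_relations} confines each of $m$ and $n$ to $|c|Z + 1$ consecutive integers. Also $mn \equiv 1 \pmod c$. The number of matrices with a given $c$ is thus at most $|c|Z^2 + 2Z + 1 \le \frac32|c|Z^2$.

Fix the matrix, and regard $v$ as a real variable on the interval where $v, v' \in I$ and $3/4 < r < 4/3$. We have $dv'/dv = r^{-2}$ and $|(\log\mu)'| \le 3$. Hence the derivative of
\[
\log(B_{v'}/B_v) = \log\mu(v') - \log\mu(v) - 3\log r
\]
has modulus at least
\[
\frac{3}{r}\Big(|c| - r - \frac1r\Big) \ge \frac94\Big(|c| - \frac{25}{12}\Big) \ge \frac32|c|.
\]
So $v$ lies in an interval of length $4\delta/(3|c|)$. Distinct elements of $\cF_\theta$ differ by at least $(\theta Q)^{-2}$, and the number of pairs in this case is at most
\[
2\sum_{7 \le c \le C}\frac32cZ^2\Big(1 + \frac{4\delta(\theta Q)^2}{3c}\Big) \le \theta^4N^2\Big(\frac{3}{(jD)^2} + \frac{4\delta}{jD}\Big).
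\]
As $D \ge 15K$, this gives the second term.
\end{proof}

\subsection{The main estimate}
We now drop the assumption that $L \ge 3000$.

\begin{lemma}\label{double_sum}
Assume \eqref{g_hyp}. For $0 < y \le 1$, we have
\[
|S(yM_1)| \le \big(0.029\,y^{8/5} + 0.00015\,y^{31/20}\big)\rho^{15/22}.
\]
\end{lemma}
\begin{proof}
Since $ZM^2L^{-1/2} \le 0.00628\,y^{8/5}\rho^{15/22}$, it suffices to show that
\begin{equation}\label{S_target}
|S(M)| \le \big(4.6 + 0.022\,y^{-1/20}\big)ZM^2L^{-1/2}.
\end{equation}
The sum is empty for $M \le 1$. In general $|T(h)| \le hZ$, so $|S(M)| \le Z(M^2/12 + 4M/27)$. This proves \eqref{S_target} for $L \le 100$. For $100 < L \le 3000$, the same bound and \eqref{Q_large} give $|S(M)| \le 0.0834ZM^2$, which is again enough. From now on let $L \ge 3000$.

\subsubsection{Dissection into sectors}
Take the Farey fractions of order $\lfloor 1.1Q\rfloor$ on the real line, and cut the line at their mediants. The arc of $v = p/q$ lies within $1/(1.1qQ)$ of $v$. Let $\chi_v$ be the indicator function of this arc, convolved with the uniform probability density on $[-1/(13Q^2), 1/(13Q^2)]$. Then
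\[
\sum_v\chi_v = 1,\qquad |\chi_v'| \le 6.5Q^2,\qquad \chi_v(z) = 0\quad\text{for } |z - v| \ge \frac{1}{qQ}.
\]
Only fractions in the closure of $I$ have $\chi_v \not\equiv 0$ on $I$. For those with $q \ge 2$, the support of $\chi_v$ lies in the interior of $I$.

Insert $1 = \sum_v\chi_v(\nu/h)$ into $S(M)$. In the part belonging to $v$, make the unimodular change of variables $(h, \nu) = u(q, p) + \ell(q_1, p_1)$. With $t = u + \alpha_v\ell$, we have
\[
h = qt,\qquad \frac{\nu}{h} = v + \frac{\ell}{q^2t},
\]
and the non-zero terms satisfy
\begin{equation}\label{support}
|\ell|Q/q \le t \le M/q,\qquad |\ell| \le L.
\end{equation}
Since $W \le 1/4$, their absolute values add up to at most $\frac14(2L + 1)(M/q + 1) \le 0.51LM/q$.

We make three simplifications. First, fractions that belong to no $\cF_\theta$ have $q \le Q/L$, so they contribute at most $0.51LM(ZQ/L + 1) \le 0.52ZM^2/L$. Next, by \eqref{farey_count} and $\sum\theta \le 4.4$, the remaining terms with $\ell = 0$ contribute at most $\sum_\theta\sum_{v \in \cF_\theta}M/(4q) \le 0.17ZM^2/L$. Finally, for $v \in \cF_\theta$ we replace $hg(\nu/h)$ by its Taylor approximation
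\[
qg(v)t + \frac{g'(v)\ell}{q} + \frac{B_v\ell^2}{t}.
\]
By \eqref{g_hyp} and \eqref{param_relations}, this changes the phase by at most
\[
\frac{MR}{2Z(qQ)^3} = \frac{128}{KL}\Big(\frac{Q}{q}\Big)^3 \le \frac{0.253}{(\theta L)^3}.
\]
As $\sum\theta^{-2} \le 16L^2/7$, the sum changes by at most
\[
\sum_\theta 2\pi\cdot\frac{0.253}{(\theta L)^3}\cdot 0.51LM\cdot 0.153\,\theta ZQ \le \frac{0.29ZM^2}{L}.
\]
Altogether,
\begin{equation}\label{S_split}
|S(M)| \le \frac{ZM^2}{L} + \sum_\theta S_\theta,
\end{equation}
where
\[
S_\theta := \sum_{v \in \cF_\theta}\sum_{1 \le |\ell| \le L}\bigg|\sum_u\omega_{v, \ell}(t)\,e\Big(qg(v)u + \frac{B_v\ell^2}{t}\Big)\bigg|.
\]
The weight $\omega_{v, \ell}(t)$ vanishes outside the range \eqref{support}, and on that range it is given by
\[
\omega_{v, \ell}(t) := W\Big(\frac{qt}{M}\Big)\chi_v(z)\Big(\frac{\mu(z)}{R}\Big)^{1/2},\qquad z = v + \frac{\ell}{q^2t}.
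\]

\subsubsection{Applying the $A$ process}
The function $W^2$ is unimodal and at most $1/16$, and $\int_0^1\xi W(\xi)^2\,d\xi = 1/60$. Therefore
\[
\sum_{\ell, u}\omega_{v, \ell}(t)^2 \le \sum_{1 \le |\ell| \le L}\bigg(\frac{M}{q}\int_{|\ell|/L}^1W(\xi)^2\,d\xi + \frac{1}{16}\bigg) \le \frac{ML}{30q} + \frac{L}{8}.
\]
Each $\omega_{v, \ell}$ is Lipschitz. Using $|W'| \le 1$, $W(\xi) \le \xi$, $|z - v| \le 1/(qQ)$ and $|(\sqrt{\mu/R})'| \le 3/2$, we have almost everywhere
\[
|\omega_{v, \ell}'(t)| \le \frac{q}{M} + \frac{6.5Q^2 + 1.5}{MQ} \le \frac{8}{L}.
\]
The ranges \eqref{support} with $\ell \ne 0$ have total length at most $ML/q$, so
\[
H^2\sum_{\ell, u}|\omega_{v, \ell}(t + 1) - \omega_{v, \ell}(t)|^2 \le H^2\sum_\ell\int|\omega_{v, \ell}'(t)|^2\,dt \le 0.0064\frac{ML}{q}.
\]
The two quadratic sums add up to at most $0.04ML/q$. By \eqref{farey_count}, their total over $\cF_\theta$ is at most $0.00612\,\theta NL^2$.

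For each $v$ and $\ell$ we apply Lemma \ref{a_process}, with $z_u = e(qg(v)u + B_v\ell^2/t)$ for $(\ell, u) \in \cP(\alpha_v)$ and $z_u = 0$ otherwise. This is legitimate because \eqref{support} implies $(\ell, u) \in \cP(\alpha_v)$. We then use Cauchy--Schwarz in $(v, \ell)$. By \eqref{farey_count} and \eqref{P_count}, the terms with $j = 0$ contribute at most
\[
\frac{1}{2H}\cdot 0.153\,\theta^2N\cdot\frac{1.67L^2}{\theta} \le 12.8\,\theta NL
\]
to the second factor. We obtain
\begin{equation}\label{after_A}
S_\theta^2 \le 0.00612\,\theta NL^2\bigg(12.8\,\theta NL + \sum_{j \ne 0}w_j\sum_{v \in \cF_\theta}|F_{|j|}(\alpha_v, B_v)|\bigg),
\end{equation}
where
\[
F_j(\alpha, B) := \sum_{(\ell, u) \in \cP_j(\alpha)}e\big(-B\lambda_{\ell, u}(\alpha)\big).
\]

\subsubsection{Applying the large sieve}
Fix $j \ge 1$, and divide $[0, 1)$ into $jD$ equal half-open intervals $J$. The set $\cP_j(\alpha)$ is constant on each $J$. As in Gallagher's proof of the large sieve \cite{Gal}, for $\alpha_v \in J$ we have
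\[
|F_j(\alpha_v, B_v)| \le \int_J\big(jD|F_j(\alpha, B_v)| + |\partial_\alpha F_j(\alpha, B_v)|\big)\,d\alpha.
\]
By \eqref{t_range}, $|\partial_\alpha\lambda| \le 2j|\ell/t|^3 \le 2j(1.001\theta)^3$. Together with \eqref{B_range}, this gives
\[
2\pi\max_v B_v\cdot\max_{\ell, u}|\partial_\alpha\lambda_{\ell, u}| \le 15jK \le jD.
\]
The $B_v$ lie in an interval of length $X = 1.11K/\theta^3$, and the frequencies lie in an interval of length $Y = 1.003j\theta^2$. Note that $1 + XY \le 1.12jK/\theta$.

Let $n_J$ be the number of pairs counted by $\cN_2(j)$ with $\alpha_v, \alpha_{v'} \in J$. For each fixed $\alpha \in J$, apply Lemma \ref{large_sieve} to both terms of the integrand. Using Cauchy--Schwarz once more, we find
\begin{align*}
\sum_{v \in \cF_\theta}|F_j(\alpha_v, B_v)| &\le \frac{\pi^2}{2}jD(1 + XY)^{1/2}\sum_J\int_J\big(n_J\,n_j(\alpha)\big)^{1/2}\,d\alpha\\
&\le \frac{\pi^2}{2}\big(A_j\cN_1(j)\big)^{1/2},
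\end{align*}
where $A_j := jD(1 + XY)\cN_2(j)$. Lemma \ref{second_spacing} and $D \le 15.001K$ give
\[
A_j \le 33.5j^2K^2\theta N + 804jK\theta^2Z_1N + (0.224 + 54\theta)\theta^3N^2.
\]
Put $\tau := Z_1/\sqrt{N}$. Since $HK = 0.16\sqrt{N}$, it follows from \eqref{w_facts} that
\[
\sum_{j \ne 0}w_jA_{|j|} \le \theta N^2(2 + 54\theta^3 + 129\theta\tau).
\]
We combine this with Lemma \ref{first_spacing} by Cauchy--Schwarz in $j$. As $\frac{\pi^2}{2}\sqrt{3.7} < 9.5$, the bound \eqref{after_A} becomes
\begin{equation}\label{S_theta_bound}
S_\theta^2 \le 0.00612\,\theta N^2L^3\big(12.8\,\theta + 13.5\,\theta^{-1/6} + 70\,\theta^{4/3} + 108\,\theta^{1/3}\tau^{1/2}\big).
\end{equation}

\subsubsection{Summing over the denominators}
For $\kappa > 0$ we have $\sum_\theta\theta^\kappa \le 1.1^\kappa/(1 - 0.75^\kappa)$. This gives the following upper bounds.
\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\kappa & 1/3 & 1/2 & 5/6 & 3/2 & 11/6\\
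\hline
\sum_\theta\theta^\kappa & 11.3 & 7.83 & 5.08 & 3.30 & 2.91\\
\hline
\end{array}
\]
By \eqref{S_theta_bound},
\[
\Big(\sum_\theta S_\theta\Big)^2 \le \sum_\theta\theta^{1/2}\cdot\sum_\theta\theta^{-1/2}S_\theta^2 \le \big(19.1 + 26.3\,\tau^{1/2}\big)N^2L^3.
\]
Since $NL^2 = ZM^2$, we deduce from \eqref{S_split} that
\[
|S(M)| \le \big(4.38 + L^{-1/2} + 5.13\,\tau^{1/4}\big)ZM^2L^{-1/2}.
\]
Finally $\tau = 2\cdot 10^{-10}(10/y)^{1/5}$, so $5.13\,\tau^{1/4} \le 0.022\,y^{-1/20}$. This proves \eqref{S_target}.
\end{proof}

\section{Proof of Theorems \ref{main_thm} and \ref{general_thm}}
We first pass from sawtooth sums to the sums $T(h)$ and prove Theorem \ref{general_thm}. We then treat the circle and the hyperbola in turn. Below, $O^*(B)$ denotes a quantity of modulus at most $B$.

Let $f$ satisfy \eqref{f_hyp}, and choose $f_0 = \pm f$ so that $f_0'' < 0$. Let $I = (f_0'(b), f_0'(a)]$, let $X(z)$ be the inverse function of $f_0'$, and put $g(z) := f_0(X(z)) - zX(z)$. Then
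\begin{equation}\label{legendre}
\mu(z) = g''(z) = \frac{1}{|f''(X(z))|},\qquad \frac{|\mu'(z)|}{\mu(z)} = \frac{|f'''(X(z))|}{|f''(X(z))|^2}.
\end{equation}
In particular $b - a = \int_I\mu \le RZ$. Define $T(h)$ by \eqref{T_defn}.

\begin{lemma}\label{reduction}
Let $f$ satisfy \eqref{f_hyp} with $RZ \ge 4096$, and let $M_0 \ge 1$ be an integer. For $i = 1, 2$ put $G_i(h) := M_0^{-1}(R/h)^{1/2}V_i(h/M_0)$. Then
\[
\bigg|\sum_{a < n \le b}\psi(f(n))\bigg| \le \sum_{i = 1}^2\bigg|\sum_{1 \le h < M_0}G_i(h)T(h)\bigg| + \frac{RZ + 1}{2M_0} + 7R^{1/2} + 96(M_0RZ^2)^{1/3}.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{b_process} to $hf_0$, with $\lambda = h/R$, $\eta = 6$ and $\Lambda = 108h/(ZR^2)$. The second error term is at most $55.5(hRZ^2)^{1/3}$. The last two add up to at most $8(hZ)^{1/3} \le 0.5(hRZ^2)^{1/3}$. Hence
\[
\sum_{a < n \le b}e(hf_0(n)) = e(-\tfrac18)\Big(\frac{R}{h}\Big)^{1/2}T(h) + O^*\bigg(4.686\Big(\frac{R}{h}\Big)^{1/2} + 56(hRZ^2)^{1/3}\bigg).
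\]
Now sum Lemma \ref{vaaler} over $n$. By \eqref{V_facts}, the error above occurs with total weight at most $0.57/h$. The result follows from $\zeta(3/2) < 2.62$ and $\sum_{h < M_0}h^{-2/3} \le 3M_0^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general_thm}]
If $\rho^{4/11} \le 180$, the trivial bound $(\rho + 1)/2$ suffices. Otherwise $M_1 > 9$ and $RZ \ge 4096$, whether $Z = 1$ or $Z \le Z_1$. We use Lemma \ref{reduction} with $M_0 = \lfloor M_1\rfloor \ge 0.9M_1$. Its last three terms add up to at most
\begin{equation}\label{easy_terms}
11.2\rho^{7/11} + 7\rho^{1/2} + 35.4\rho^{5/11} \le 14.9\rho^{7/11}.
\end{equation}

On $(0, \infty)$, the function $G_i(h)/h$ is a product of non-negative, decreasing, convex functions. It is therefore convex, and it vanishes for $h \ge M_0$. Its second derivative is a positive measure on $(0, M_0]$. Multiply this measure by $M^2$, where $M$ is the variable, and call the result $\sigma_i$. Taylor's formula gives $G_i(h) = \int W(h/M)\,d\sigma_i(M)$, so
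\[
\sum_{1 \le h < M_0}G_i(h)T(h) = \int S(M)\,d\sigma_i(M).
\]
Let $3/2 < \kappa < 5/2$. Since $\int_0^\infty W(h/M)h^{\kappa - 1}\,dh = M^\kappa/((\kappa + 1)(\kappa + 2))$, we have
\[
\sum_{i = 1}^2\int M^\kappa\,d\sigma_i(M) = (\kappa + 1)(\kappa + 2)R^{1/2}M_0^{\kappa - 3/2}\int_0^1(V_1(y) + V_2(y))y^{\kappa - 3/2}\,dy.
\]
By \eqref{V_facts}, the integral can only increase if $\pi yV_1(y)$ is replaced by the indicator function of $(0, 1/2)$. Also $R^{1/2}M_1^{-3/2} = 20^{3/2}\rho^{-1/22}$. Thus
\[
\sum_{i = 1}^2\int\Big(\frac{M}{M_1}\Big)^\kappa\,d\sigma_i(M) \le 20^{3/2}C_\kappa\,\rho^{-1/22},
\]
where
\[
C_\kappa := (\kappa + 1)(\kappa + 2)\bigg(\frac{2^{3/2 - \kappa}}{\pi(\kappa - 3/2)} + \frac{1}{\kappa^2 - 1/4}\bigg).
\]
We have $C_{8/5} < 31.86$ and $C_{31/20} < 59.9$. By \eqref{legendre}, the hypothesis \eqref{g_hyp} holds, so Lemma \ref{double_sum} bounds the first term in Lemma \ref{reduction} by
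\[
20^{3/2}(0.029\cdot 31.86 + 0.00015\cdot 59.9)\rho^{7/11} \le 83.5\rho^{7/11}.
\]
Adding \eqref{easy_terms} completes the proof.
\end{proof}

\subsection{The circle problem}
Let $r = \sqrt{x/2}$ and $Y(\xi) = \sqrt{x - \xi^2}$. Since $P$ is right-continuous, we may assume that neither $c_i - r$ is an integer. For $y \ge 0$, the interval $[c_i - y, c_i + y]$ contains exactly $2y - \psi_i(y)$ integers, where $\psi_i(y) := \psi(y + c_i) + \psi(y - c_i)$.

The disc is covered by the strips $|m - c_1| \le r$ and $|n - c_2| \le r$. Their intersection is the inscribed square, which contains $(2r - \psi_1(r))(2r - \psi_2(r))$ lattice points. The number of lattice points of the disc in the first strip is
\[
\sum_{|m - c_1| \le r}\big(2Y(m - c_1) - \psi_2(Y(m - c_1))\big),
\]
and similarly for the second. By Euler--Maclaurin summation,
\[
\sum_{|m - c_1| \le r}Y(m - c_1) = \int_{-r}^rY(\xi)\,d\xi - r\psi_1(r) + \int_{-r}^r\psi(\xi + c_1)Y'(\xi)\,d\xi.
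\]
The last integral is $O^*(1/4)$, because $\psi$ has a primitive bounded by $1/16$ and $Y'$ decreases from $1$ to $-1$. Since $4\int_{-r}^rY - 4r^2 = \pi x$, inclusion--exclusion gives
\[
P(x) = -\sum_{|m - c_1| \le r}\psi_2(Y(m - c_1)) - \sum_{|n - c_2| \le r}\psi_1(Y(n - c_2)) + O^*(2).
\]
Splitting each range at its midpoint produces eight sums of the form $\sum\psi(f(n))$. In each of them the slope $z = f'$ runs between $0$ and $\pm 1$, and
\[
\frac{1}{|f''|} = \frac{\sqrt{x}}{(1 + z^2)^{3/2}},\qquad \frac{|f'''|}{|f''|^2} = \frac{3|z|}{1 + z^2} \le \frac32.
\]
So \eqref{f_hyp} holds with $Z = 1$ and $R = \rho = \sqrt{x}$. By Theorem \ref{general_thm}, for $x \ge 1$,
\[
|P(x)| \le 8\cdot 99\,x^{7/22} + 2 \le 794\,x^{7/22}.
\]

\subsection{The divisor problem}
The hyperbola method, together with the estimate $\sum_{n \le y}1/n = \log y + \gamma - \psi(y)/y + O^*(1/(8y^2))$, gives
\begin{equation}\label{delta_formula}
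\Delta(x) = -2\sum_{n \le \sqrt{x}}\psi(x/n) + O^*(1/2).
\end{equation}
For $2 \le x \le 9995$, the trivial bound in \eqref{delta_formula} proves Theorem \ref{main_thm}. For $9995 \le x \le \exp(240)$ we use \eqref{bbr}, noting that $0.764\exp(240/66) < 30$. Assume from now on that $x \ge \exp(240)$.

For $s = 1, 3, 9, \ldots$, let
\[
\Psi(s) := \sum_{\sqrt{x/(3s)} < n \le \sqrt{x/s}}\psi(x/n).
\]
On this range, $f(n) = x/n$ has $s \le |f'| \le 3s$ and $|f'''|/|f''|^2 = 3/(2|f'|)$, while $f''$ varies by a factor $3^{3/2} < 6$. Thus \eqref{f_hyp} and the inequality $|f'''| \ge |f''|^2/Z$ both hold, with
\[
Z = 2s,\qquad R = \tfrac12x^{1/2}s^{-3/2},\qquad \rho = \sqrt{2x}.
\]
Let $s_0 := \frac12\cdot 10^{-10}x^{3/22}$, so that $s_0 > 1$. Theorem \ref{general_thm} applies whenever $s \le s_0$, and the number of such $s$ is at most $1 + \log s_0/\log 3 \le 0.1242\log x - 20.5$. Since $2\cdot 99\cdot 2^{7/22} < 247$,
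\begin{equation}\label{central_blocks}
2\sum_{s \le s_0}|\Psi(s)| \le (30.7\log x - 5000)x^{7/22}.
\end{equation}
For larger $s$ we use the following explicit form of the exponent pair $(2/7, 4/7)$.

\begin{lemma}\label{steep_blocks}
For $x \ge \exp(240)$ and $s \le x^{4/11}$, we have
\[
|\Psi(s)| \le 9.5\,x^{1/3}s^{-1/9} + 3.7\,x^{7/24}s^{5/72}.
\]
\end{lemma}
\begin{proof}
Here $T(h)$ is a sum over $hs < \nu \le 3hs$, with phase $-2\sqrt{hx\nu}$ and a positive decreasing weight bounded by $1$. The modulus of the fourth derivative of the phase lies between $\lambda$ and $3^{7/2}\lambda < 47\lambda$, where $\lambda = \frac{15}{8}x^{1/2}h^{-3}(3s)^{-7/2}$. Partial summation and Lemma \ref{fourth_deriv} give
\[
(R/h)^{1/2}|T(h)| \le 4.5(xh)^{2/7} + 3x^{3/14}h^{13/28}s^{1/4}.
\]
Apply Lemma \ref{reduction} with $M_0 = \lceil M_*\rceil$, where $M_* := x^{1/6}s^{-7/18} \ge 1$. This is permitted since $RZ = \sqrt{x/s} \ge x^{7/22}$. By \eqref{V_facts}, the first term there is at most
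\[
0.57\Big(4.5\cdot\frac72(xM_*)^{2/7} + 3\cdot\frac{28}{13}x^{3/14}M_*^{13/28}s^{1/4}\Big) \le 8.98\,x^{1/3}s^{-1/9} + 3.69\,x^{7/24}s^{5/72}.
\]
The second term is at most $0.51x^{1/3}s^{-1/9}$. The last two add up to at most $160x^{1/4} \le 0.01x^{7/24}$.
\end{proof}

Summing geometric series, and using $\frac{7}{24} + \frac{4}{11}\cdot\frac{5}{72} = \frac{251}{792} < \frac{7}{22}$, we obtain
\[
2\sum_{s_0 < s \le x^{4/11}}|\Psi(s)| \le \bigg(\frac{19(2\cdot 10^{10})^{1/9}}{1 - 3^{-1/9}} + \frac{7.4}{1 - 3^{-5/72}}\bigg)x^{7/22} \le 2500\,x^{7/22}.
\]
The terms of \eqref{delta_formula} not yet covered have $n < x^{7/22}$, and they contribute at most $x^{7/22}$. Combining these estimates with \eqref{central_blocks}, we conclude that
\[
|\Delta(x)| \le (30.7\log x - 2400)x^{7/22},\qquad x \ge \exp(240).
\]
Theorem \ref{main_thm} is now proved in all ranges.

\section{Conclusion and future work}
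The thresholds $\exp(300)$ and $\exp(244)$ are large because the saving $x^{1/66}$ grows slowly. Halving either constant in Theorem \ref{main_thm} would lower the logarithm of its threshold by about $46$. We chose our parameters to keep the verification simple, and did not optimise them. Lemma \ref{second_spacing} in particular is wasteful, since it uses the smallest possible value of $\mu$ and the smallest possible gap between fractions throughout.

Lowering the exponent is a harder task. Huxley's $131/416$ \cite{Hux03} rests on a much finer analysis of the second spacing problem, and an explicit version would be considerably longer than the argument given here. The exponents of \cite{LY, CGZZ} depend on decoupling-type inequalities, which would first have to be proved with numerical constants.

\end{document}
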